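# Dixmier traces and zeta residues on locally compact noncommutative spaces, without commutator conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Gayral, Rennie and Sukochev proved that the Dixmier trace of $a^*Ga$, for noncompact $G$, is the residue of $\tau(a^*G^sa)$ under a summability condition and a commutator condition. Later versions of this theorem also assume commutator conditions. We prove the formula under summability alone, with sharp exponents, and improve the remainder from $o((s-1)^{-1})$ to the optimal $O(1)$. We also give a necessary and sufficient condition for the formula, and a modified residue formula that holds whenever the Dixmier trace is defined. As an application, we remove the locality assumption from the Sukochev–Zanin character formula for locally compact spectral triples.

## 1. Introduction

### 1.1. Setting

Let $\mathcal N$ be a von Neumann algebra on a separable Hilbert space, with a faithful normal semifinite trace $\tau$. Write $\mu_x(T)$ for the generalised singular values [FK]. We use the following ideals of $\mathcal N$: the Schatten ideals $\mathcal L_p$, the weak ideals $\mathcal L_{p,\infty}=\{T:\mu_x(T)=O(x^{-1/p})\}$, and
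$$\mathcal M=\Big\{T:\ \sup_{t>0}\frac1{\log(1+t)}\int_0^t\mu_x(T)\,dx<\infty\Big\}.$$
The ideal $\mathcal M$ is called $\mathcal Z_1$ in [CGRS]. Let $\mathcal M^0$ be the closure of $\mathcal L_1$ in $\mathcal M$.

As in [CGRS, CRSS], $\omega$ is a state on $L^\infty(0,\infty)$ that extends the limit at infinity and is invariant under $t\mapsto 2t$ and $t\mapsto t^c$, $c>0$. It defines a Dixmier trace on $\mathcal M$ by
$$\tau_\omega(T)=\omega\text{-}\lim_{t\to\infty}\frac1{\log(1+t)}\int_0^t\mu_x(T)\,dx\qquad(T\ge0).$$
The state $\tilde\omega(f)=\omega(f\circ\log)$ is dilation invariant. Put
$$\operatorname{Res}_\omega f=\tilde\omega\text{-}\lim_{r\to\infty}r^{-1}f(1+1/r).$$

Fix $G\in\mathcal N$ with $0\le G\le1$. It need not be compact. The model is $G=(1+D^2)^{-d/2}$ for a nonunital spectral triple. For $a\in\mathcal N$ put
$$\zeta_a(s)=\tau(a^*G^sa),\qquad R_a(s)=\|a^*G^sa-(a^*Ga)^s\|_1 .$$
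Let $\mathcal B$ be the linear space of all $a$ with $\zeta_a(s)=O((s-1)^{-1})$. Asymptotics in $s$ always refer to $s\downarrow1$.

When $\mathcal N=B(H)$, let $\Lambda_n(T)$ be the sum of the first $n$ eigenvalues of a compact operator $T$, counted with algebraic multiplicity and ordered by decreasing modulus.

### 1.2. Previous results

**(a)** Carey, Gayral, Rennie and Sukochev [CGRS, Proposition 5.4] proved that $R_a(s)=o((s-1)^{-1})$ if $a\ge0$ and, for some $0<\delta<1$,
$$a^{1-\delta}\in\mathcal B,\qquad [G,a^{1-\delta}]\in\mathcal M^0. \tag{1}$$
Their main theorem [CGRS, Theorem 5.14] states that
$$\tau_\omega(xG)=\operatorname{Res}_\omega\tau(G^{s/2}xG^{s/2}) \tag{2}$$
for self-adjoint $x$ such that $x_+^{1/2}$ and $x_-^{1/2}$ satisfy (1). Their converse, which deduces $a\in\mathcal B$ from Dixmier summability, also needs the commutator condition [CGRS, Proposition 6.1].

**(b)** For $\mathcal N=B(H)$ and $X\ge0$, Lord, McDonald, Sukochev and Zanin [LMSZ, Theorem 1.3.20] (see also [HM, §3]) proved that every Dixmier trace of $XG$ equals $\lim(s-1)\operatorname{Tr}(XG^s)$ when this limit exists. They assume
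$$XG\in\mathcal L_{1,\infty},\qquad [G,X^{1/2}]\in\mathcal L_1,\qquad \|X^{1/2}G^s\|_1=o((s-1)^{-2}).$$
Extending [AMSZ], Hekkelman and McDonald [HM] deduced an abstract density of states formula. They assume $e^{-tP}W\in\mathcal L_{1,\infty}$ and $e^{-tP}[P,W]\in\mathcal L_1$ for all $t>0$.

**(c)** Sukochev and Zanin [SZ] proved Connes' character formula for locally compact spectral triples and all normalised traces on $\mathcal L_{1,\infty}$, for *local* Hochschild cycles. Carey and Rennie [CR] obtained a residue version without locality under stronger summability assumptions, and a Dixmier trace version under additional conditions.

Commutator hypotheses also yield analytic continuation of differences of zeta functions; see [SZ] and, for unital triples, Ponge [Po]. We do not consider analytic continuation here.

### 1.3. New results

Define
$$\kappa(a)=\inf\Big\{\frac{2\sigma-p}{2-p}:\ 0<p<2,\ \sigma\ge1,\ G^{\sigma/p}a\in\mathcal L_p\Big\}\in[1,\infty].$$
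Taking $p=1$ shows that $\kappa(a)<\infty$ if $G^\sigma a$ is trace class for some $\sigma$, and that $\kappa(a)=1$ if $G^\sigma a$ is trace class for every $\sigma>1$.

**Theorem A.** *Let $\kappa(a)<\infty$. Then $a^*Ga\in\mathcal M$ if and only if $a\in\mathcal B$. In that case*
$$\tau_\omega(a^*Ga)\le\operatorname{Res}_\omega\zeta_a\le\kappa(a)\,\tau_\omega(a^*Ga). \tag{3}$$
*If moreover $\kappa(a)=1$, then $R_a(s)=o((s-1)^{-1})$ and*
$$\tau_\omega(b^*Ga)=\operatorname{Res}_\omega\tau(b^*G^sa)\qquad\text{for every }b\in\mathcal B. \tag{4}$$

For example, let $\mathcal A\subset\mathcal N$ be a $*$-algebra such that $xG^s\in\mathcal L_1$ for $s>1$ and $\tau(xG^s)=O((s-1)^{-1})$, for all $x\in\mathcal A$. Then (4) holds for all $a,b\in\mathcal A$, with no smoothness assumption.

**Theorem B.** *Let $0<p<2$. Let $\psi=\chi_{(1,\infty)}$, or $\psi(x)=\exp(-x^{-q})$ with $q>0$ and $\psi(0)=0$.*

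1. *If $|G^{1/p}a|^p\in\mathcal M$, then $a\in\mathcal B$, $\kappa(a)=1$ and $R_a(s)=O(1)$.*
2. *If $G^{1/p}a\in\mathcal L_{p,\infty}$, then $a^*Ga\in\mathcal L_{1,\infty}$ and*
$$\int_0^n\mu_x(a^*Ga)\,dx=\tau\big(a^*G\psi(nG)a\big)+O(1),\qquad n\to\infty.$$
3. *If $\mathcal N=B(H)$ and $G^{1/p}a,\ G^{1/p}b\in\mathcal L_{p,\infty}$, then $b^*Ga\in\mathcal L_{1,\infty}$ and*
$$\Lambda_n(b^*Ga)=\operatorname{Tr}\big(b^*G\psi(nG)a\big)+O(1).$$

Part 3 determines the value of every trace on $\mathcal L_{1,\infty}$ at $b^*Ga$, whether or not the trace is continuous.

**Corollary 1.** *Formula (2) holds for every $x\in\mathcal N$ such that $|x|^\theta G$ and $|x^*|^\theta G$ belong to $\mathcal M$ for some $0<\theta<1$.*

This contains the main theorem of [CGRS]. Indeed, if $a$ satisfies (1) and $c=a^{1-\delta}$, then $c^2G=cGc+c[c,G]\in\mathcal M$. So the hypotheses of [CGRS] give $|x|^{1-\delta}G\in\mathcal M$. The proof of Corollary 1 also shows that (1) implies the hypothesis of Theorem B(1). The remainder therefore improves to $O(1)$ even under the original assumptions.

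The next corollary removes the commutator conditions and the growth condition from the results in (b).

**Corollary 2.** *Let $\mathcal N=B(H)$.*

1. *Let $X\ge0$ and $XG\in\mathcal L_{1,\infty}$. Suppose that, for some $0<\theta<1$, $X^\theta G^s\in\mathcal L_1$ for all $s>1$. If $(s-1)\operatorname{Tr}(XG^s)\to c$, then every Dixmier trace of $XG$ equals $c$.*
2. *Let $P$ be self-adjoint and bounded below, let $W\ge0$ be bounded, and suppose $e^{-tP}W\in\mathcal L_{1,\infty}$ for all $t>0$. Then every Dixmier trace of $e^{-tP}W$ equals*
$$\lim_{u\downarrow0}u\operatorname{Tr}\big(e^{-tP/2}\chi_{[u,\infty)}(W)e^{-tP/2}\big)$$
*whenever this limit exists.*

We next treat arbitrary $a$, normalised so that $\|a\|\le1$. Let $H_t=a^*e^{-t/G}a$, where $e^{-t/G}$ is zero on $\ker G$. Then $\Gamma(s)\zeta_a(s)=\int_0^\infty t^{s-1}\tau(H_t)\,dt$. Define a modified zeta function and a truncated mean entropy by
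$$Z_a(s)=\int_0^\infty t^{s-1}\tau(H_t^{\,s})\,dt,\qquad
\mathcal E_a(r)=\frac1r\int_{e^{-r}}^1\tau\big(H_t\min\{r,-\log H_t\}\big)\,dt .$$

**Theorem C.** *Let $\|a\|\le1$.*

1. *We have $a^*Ga\in\mathcal M$ if and only if $Z_a(s)=O((s-1)^{-1})$. In that case $\tau((a^*Ga)^s)=Z_a(s)+O(\log\frac1{s-1})$, and so*
$$\tau_\omega(a^*Ga)=\operatorname{Res}_\omega Z_a .$$
2. *Let $a\in\mathcal B$. Then, as $r\to\infty$,*
$$\begin{aligned}
\tau_\omega(a^*Ga)=\operatorname{Res}_\omega\zeta_a&\iff\tilde\omega\text{-}\lim \mathcal E_a(r)/r=0,\\
R_a(s)=o((s-1)^{-1})&\iff\mathcal E_a(r)=o(r),\\
R_a(s)=O(1)&\iff\mathcal E_a(r)=O(1).
\end{aligned}$$

Finally, let $(\mathcal A,H,D)$ be a spectral triple with grading $\gamma$, where $\gamma=1$ in the odd case. Write $\partial x=[D,x]$ and $\delta=[|D|,\cdot\,]$. Hypothesis 1.2.1 of [SZ] requires that the triple be smooth and that, for some integer $d\ge1$,
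$$y(D+i)^{-d}\in\mathcal L_{1,\infty},\qquad\|\delta^k(y)(D+i\lambda)^{-d-1}\|_1=O(\lambda^{-1})\quad(\lambda\to\infty) \tag{5}$$
for all $y\in\mathcal A\cup\partial\mathcal A$ and $k\ge0$. Put $\Omega(x_0\otimes\dots\otimes x_d)=\gamma x_0\,\partial x_1\cdots\partial x_d$, and let $\operatorname{Ch}$ be the Chern character as normalised in [SZ].

**Theorem D.** *Under Hypothesis 1.2.1 of [SZ],*
$$\varphi\big(\Omega(c)(1+D^2)^{-d/2}\big)=\operatorname{Ch}(c)$$
*for every Hochschild cycle $c\in\mathcal A^{\otimes(d+1)}$ and every trace $\varphi$ on $\mathcal L_{1,\infty}$ with $\varphi(\operatorname{diag}(1/n))=1$.*

In [SZ] this is proved when there is a positive $e\in\mathcal A$ with $ex_0=x_0$ for every first factor $x_0$ occurring in $c$.

Section 7 shows that the constant in (3), the ranges $p<2$ and $\theta<1$, and the bound $R_a(s)=O(1)$ are all sharp.

## 2. Tools

We use the following known results.

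**(F1)** [CRSS, Theorems 4.5 and 4.11], [CS]. We have $T\in\mathcal M$ if and only if $\tau(|T|^s)=O((s-1)^{-1})$. If $0\le T\in\mathcal M$, then $\tau_\omega(T)=\operatorname{Res}_\omega\tau(T^s)$. If also $(s-1)\tau(T^s)\to c$, then $\int_0^t\mu_x(T)\,dx=c\log t+o(\log t)$.

**(F2)** Jensen's operator inequality [HP]. If $T\ge0$ and $\|a\|\le1$, then $(a^*Ta)^s\le a^*T^sa$ for $1\le s\le2$. The inequality reverses for $0<s\le1$.

**(F3)** The Araki–Lieb–Thirring inequality [Ko]. If $X,Y\ge0$, $0<\lambda\le1$ and $q>0$, then $\|X^\lambda Y^\lambda\|_{q/\lambda}\le\|XY\|_q^\lambda$.

**(F4)** [KLPS, Theorem 3.3]. For $S,T\in\mathcal L_{1,\infty}\subset B(H)$, all traces agree on $S$ and $T$ if and only if $\Lambda_n(S)-\Lambda_n(T)=O(1)$. Moreover,
$$\Lambda_n(S+T)=\Lambda_n(S)+\Lambda_n(T)+O(1).$$
The second assertion follows by applying the first to $S+T$ and $\operatorname{diag}(\lambda_k(S)+\lambda_k(T))$, using [KLPS, Corollary 3.4 and Lemma 4.3].

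For $X,Y\ge0$ we write $\tau(XY)$ for $\tau(Y^{1/2}XY^{1/2})\in[0,\infty]$. This expression is symmetric, and is additive and monotone in each variable. Since $\tau$ is a countable sum of positive normal functionals, it commutes with integrals of positive operators by Tonelli's theorem.

**Normalisation.** In Theorems A and B we may assume $\|a\|\le1$. All statements are homogeneous in $a$ except those about $R_a$. For these, if $c>0$ and $a\in\mathcal B$, then
$$|R_{ca}(s)-c^2R_a(s)|\le|c^2-c^{2s}|\,\tau((a^*Ga)^s)=O(1).$$

From now on write $A=a^*Ga$ and $s=1+\varepsilon$, with $0<\varepsilon\le1$. For a contraction $a$, (F2) gives
$$\tau(A^s)\le\zeta_a(s),\qquad\text{and}\qquad R_a(s)=\zeta_a(s)-\tau(A^s)\ \text{ if }\zeta_a(s)<\infty. \tag{6}$$
By (F1), every $a\in\mathcal B$ therefore satisfies $A\in\mathcal M$ and $\tau_\omega(A)\le\operatorname{Res}_\omega\zeta_a$.

## 3. A reverse Jensen inequality and Theorem A

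Let $\|a\|\le1$, $0<p<2$ and $\sigma\ge1$. Put
$$k=\frac{2\sigma-p}{2-p},\qquad V=|G^{\sigma/p}a|^p,\qquad N(u)=\tau\big(\min\{1,V/u\}^{2/p}\big),$$
$$E_t=\chi_{(t,\infty)}(G),\qquad S(t)=\tau(a^*GE_ta).$$

The following lemma takes the place of commutator estimates. Its splitting into a finite part and a Hilbert–Schmidt tail is in the spirit of the modulated operators of [KLPS].

**Lemma 3.** *For $t>0$ and $u=t^k$,*
$$\tau((A-t)_+)\le S(t)\le\tau((A-u)_+)+uN(u). \tag{7}$$
*If $\sigma=1$, then also $\tau(a^*E_ta)\le N(t)$.*

*Proof.* Let $X=a^*GE_ta$. Since $G\le GE_t+t$, we have $A\le X+t$, and so $\mu_x(A)\le\mu_x(X)+t$. Integrating $(\mu_x(A)-t)_+\le\mu_x(X)$ gives the first inequality.

For the second, we have two operator bounds:
$$X\le A\le(A-u)_++u,\qquad X\le t^{1-2\sigma/p}\,a^*G^{2\sigma/p}a=u\,(V/u)^{2/p}.$$
The last equality uses $k(1-2/p)=1-2\sigma/p$. Let $Q=\chi_{(u,\infty)}(V)$. Use the first bound on $Q$ and the second on $Q^\perp$:
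$$\tau(X)=\tau(QXQ)+\tau(Q^\perp XQ^\perp)\le\tau((A-u)_+)+u\,\tau(Q)+u\,\tau\big(Q^\perp(V/u)^{2/p}\big).$$
The last two terms add up to $uN(u)$.

If $\sigma=1$, then $u=t$. Apply the same splitting to $a^*E_ta$, using $a^*E_ta\le1$ and $a^*E_ta\le(V/t)^{2/p}$. ∎

**Proposition 4.** *In the same notation,*
$$\zeta_a(1+\varepsilon)\le\tau(A^{1+\varepsilon/k})+\|G^{\sigma/p}a\|_p^p . \tag{8}$$
*If $\sigma=1$ and $\varepsilon<2/p-1$, then*
$$\zeta_a(1+\varepsilon)\le\tau(A^{1+\varepsilon})+\varepsilon\Big(1+\frac1{2/p-1-\varepsilon}\Big)\tau(V^{1+\varepsilon}). \tag{9}$$

Unlike the reverse Araki–Lieb–Thirring inequality of [Au], these bounds require no summability of either factor separately.

*Proof.* By the spectral theorem, $\zeta_a(1+\varepsilon)=\varepsilon\int_0^1t^{\varepsilon-1}S(t)\,dt$. Put $u=t^k$ and $\eta=\varepsilon/k$, so that $\varepsilon t^{\varepsilon-1}dt=\eta u^{\eta-1}du$. For $0\le x\le1$,
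$$\eta\int_0^1u^{\eta-1}(x-u)_+\,du=\frac{x^{1+\eta}}{1+\eta}.$$
Hence (7) gives
$$\zeta_a(1+\varepsilon)\le\tau(A^{1+\eta})+\eta\int_0^1u^\eta N(u)\,du .$$
Since $\min\{1,y\}^{2/p}\le y$, we have $uN(u)\le\tau(V)$. This proves (8).

If $\sigma=1$, then $\eta=\varepsilon$, and (9) follows from
$$\int_0^\infty u^\varepsilon\min\{1,v/u\}^{2/p}\,du=\Big(\frac1{1+\varepsilon}+\frac1{2/p-1-\varepsilon}\Big)v^{1+\varepsilon}.\qquad∎$$

**Proof of Theorem A.** The implication $a\in\mathcal B\Rightarrow A\in\mathcal M$ and the first inequality of (3) were noted after (6).

Suppose $A\in\mathcal M$, and choose $p,\sigma$ with $G^{\sigma/p}a\in\mathcal L_p$. By (8) and (F1), $a\in\mathcal B$. By dilation invariance of $\tilde\omega$,
$$\operatorname{Res}_\omega\zeta_a\le\tilde\omega\text{-}\lim_{r\to\infty} r^{-1}\tau(A^{1+1/(kr)})=k\,\tau_\omega(A).$$
Taking the infimum over $p$ and $\sigma$ proves (3).

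Now suppose $\kappa(a)=1$. For $0\le y\le1$ and $k\ge1$,
$$y-y^k\le(k-1)\,y\log(1/y)\le(k-1)\sqrt y .$$
Apply this with $y=A^{\varepsilon/k}$ and multiply by $A$. Together with (6) and (8), this gives
$$R_a(1+\varepsilon)\le(k-1)\,\tau(A^{1+\varepsilon/(2k)})+\|G^{\sigma/p}a\|_p^p .$$
Let $L=\limsup_{\varepsilon\downarrow0}\varepsilon\,\tau(A^{1+\varepsilon})$, which is finite. Then
$$\limsup_{\varepsilon\downarrow0}\varepsilon R_a(1+\varepsilon)\le2k(k-1)L .$$
Since $k$ can be taken arbitrarily close to $1$, we get $R_a(s)=o((s-1)^{-1})$.

Finally, by polarisation,
$$\langle b,c\rangle=\operatorname{Res}_\omega\tau(b^*G^sc)-\tau_\omega(b^*Gc)$$
is a well-defined sesquilinear form on $\mathcal B$. It is positive semidefinite by (6), and $\langle a,a\rangle=0$ by (3). The Cauchy–Schwarz inequality gives $\langle b,a\rangle=0$ for all $b\in\mathcal B$, which is (4). ∎

## 4. Theorem B and the corollaries

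**Proof of Theorem B.** Take $\sigma=1$, so that $k=1$ and $V=|G^{1/p}a|^p$. By (F2),
$$A=a^*(G^{2/p})^{p/2}a\le(a^*G^{2/p}a)^{p/2}=V. \tag{10}$$

*Part 1.* By (10), $A\in\mathcal M$. By (6), (9) and (F1), $a\in\mathcal B$ and $R_a(s)=O(1)$.

For $p<p'<2$ we have $G^{1/p}a\in\mathcal L_{p'}$. Hence $\kappa(a)\le(2p'/p-p')/(2-p')$, which tends to $1$ as $p'\downarrow p$.

*Part 2.* Choose $K\ge1$ with $\mu_x(V)\le K/x$ for all $x>0$. By (10), $\mu_x(A)\le K/x$. Also
$$uN(u)\le u\int_0^\infty\min\{1,K/(ux)\}^{2/p}\,dx=\frac{2K}{2-p}=:C.$$
Since $\mu_x(A)\le1/n$ for $x\ge Kn$,
$$\int_0^n\mu_x(A)\,dx-1\le\tau\big((A-\tfrac1n)_+\big)\le\int_0^{Kn}\mu_x(A)\,dx\le\int_0^n\mu_x(A)\,dx+K\log K .$$
Combined with (7) at $t=1/n$, this proves the claim for $\psi=\chi:=\chi_{(1,\infty)}$.

For the other cutoff, let $J_j=(2^j,2^{j+1}]$, $j\in\mathbb Z$. Lemma 3 gives $\tau(a^*E_ta)\le C/t$, and so
$$\tau\big(a^*G\chi_{J_j}(nG)a\big)\le\frac{2^{j+1}}n\,\tau(a^*E_{2^j/n}a)\le2C .$$
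Replacing $\chi$ by $\psi(x)=\exp(-x^{-q})$ therefore changes the trace by at most $2C\sum_j\sup_{J_j}|\psi-\chi|$. This sum is finite and independent of $n$.

*Part 3.* The set of $a$ with $G^{1/p}a\in\mathcal L_{p,\infty}$ is a linear space. Apply Part 2 to $a+i^jb$ for $j=0,1,2,3$, and use polarisation and (F4). ∎

**Proof of Corollary 1.** Increasing $\theta$ preserves the hypothesis, so assume $\frac12\le\theta<1$. Let $x=w|x|$ be the polar decomposition, and put
$$p=2\theta,\qquad b=|x|^{1/2},\qquad a=|x^*|^{1/2}w .$$
Then $x=ab^*$. By (F3) and (F1),
$$\|G^{1/p}b\|_{ps}^{ps}\le\big\|G|x|^\theta\big\|_s^s=O((s-1)^{-1}).$$
The same holds for $a$, using $|x^*|$. So $a$ and $b$ satisfy the hypothesis of Theorem B(1), and (4) gives
$$\tau_\omega(b^*Ga)=\operatorname{Res}_\omega\tau(b^*G^sa)=\operatorname{Res}_\omega\tau(G^{s/2}xG^{s/2}).$$
The last equality holds because $G^{s/2}a$ and $G^{s/2}b$ lie in $\mathcal L_2$.

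It remains to show that $\tau_\omega(b^*Ga)=\tau_\omega(xG)$. For $u,v\ge0$ put
$$T(u,v)=|x|^uG|x^*|^vw=|x|^uGw|x|^v,$$
with zeroth powers equal to $1$. If $u+v=\theta$, write $G=G^{u/\theta}G^{v/\theta}$. Hölder's inequality and (F3) give
$$\|T(u,v)\|_s\le\big\||x|^\theta G\big\|_s^{u/\theta}\,\big\|G|x^*|^\theta\big\|_s^{v/\theta}.$$
By (F1), $T(u,v)\in\mathcal M$ when $u+v=\theta$, and hence whenever $u+v\ge\theta$. For such $u,v$ and any $h\ge0$, the trace property gives
$$\tau_\omega(T(u+h,v))=\tau_\omega(T(u,v+h)).$$
Taking steps $h\le1-\theta$, we see that $\tau_\omega(T(1-v,v))$ is independent of $v\in[0,1]$. Its values at $v=0$ and $v=\frac12$ are $\tau_\omega(xG)$ and $\tau_\omega(b^*Ga)$. ∎

**Proof of Corollary 2.** A Dixmier trace of $T\in\mathcal L_{1,\infty}$ is an extended limit of $\Lambda_n(T)/\log n$, by (F4). So it suffices to show that this ratio converges to the stated value. Recall that $ST$ and $TS$ have the same nonzero eigenvalues, with algebraic multiplicity.

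*Part 1.* Assume $\theta\ge\frac12$, and put $a=X^{1/2}$ and $p=2\theta$. By (F3), $\|G^{\sigma/p}a\|_p^p\le\|G^\sigma X^\theta\|_1<\infty$ for all $\sigma>1$. Thus $\kappa(a)=1$.

The positive operator $aG^sa$ is compact, because its square is. It has the same nonzero eigenvalues as $XG^s\in\mathcal L_1$, so Lidskii's theorem gives $\zeta_a(s)=\operatorname{Tr}(XG^s)$. Hence $a\in\mathcal B$, and Theorem A gives $(s-1)\operatorname{Tr}((aGa)^s)\to c$. By (F1),
$$\Lambda_n(XG)=\Lambda_n(aGa)=c\log n+o(\log n).$$

*Part 2.* By homogeneity assume $W\le1$, and call the limit $c$. Apply Theorem B(2) with $G=W$, $a=e^{-tP/2}$ and $p=1$. Since $\operatorname{Tr}(aE_ua)=(c+o(1))/u$ as $u\downarrow0$,
$$\Lambda_n(e^{-tP}W)=\Lambda_n(aWa)=\frac1n\operatorname{Tr}(aE_{1/n}a)+\int_{1/n}^1\operatorname{Tr}(aE_ua)\,du+O(1)=c\log n+o(\log n).\qquad∎$$

## 5. Theorem C

The operators $H_t$ decrease in $t$ and satisfy
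$$0\le H_t\le e^{-t},\qquad A=\int_0^\infty H_t\,dt,\qquad \tau(A^s)=\int_0^\infty\tau(A^\varepsilon H_t)\,dt . \tag{11}$$

**Part 1.** We show that, for $0<\varepsilon\le\frac12$,
$$Z_a(s)\le\tau(A^s)\le(2/\varepsilon)^\varepsilon\big(Z_a(s)+2\varepsilon Z_a(1+\varepsilon/2)\big). \tag{12}$$
Since $(2/\varepsilon)^\varepsilon=1+O(\varepsilon\log\frac1\varepsilon)$, Part 1 follows from (12) and (F1).

By (11) and monotonicity, $A\ge tH_t$. The Löwner–Heinz inequality gives $A^\varepsilon\ge t^\varepsilon H_t^\varepsilon$. Substituting this in (11) proves the first inequality of (12).

The second is a weighted continuous analogue of Hayashi's pinching argument [Ha]. Put $m(t)=\max\{t,1/t\}$ and
$$\rho(t)=\frac{\varepsilon}{2t}\,m(t)^{-\varepsilon}.$$
This is a probability density on $(0,\infty)$. The Minkowski and Hölder inequalities give
$$\tau(A^s)\le\Big(\int_0^\infty\|H_t\|_s\,dt\Big)^s\le\int_0^\infty\rho^{-\varepsilon}\tau(H_t^s)\,dt=(2/\varepsilon)^\varepsilon\int_0^\infty t^\varepsilon m^{\varepsilon^2}\tau(H_t^s)\,dt .$$
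By concavity,
$$m^{\varepsilon^2}=(m^{\varepsilon/2})^{2\varepsilon}\le1+2\varepsilon\, m^{\varepsilon/2}.$$
Also $t\,m(t)H_t\le\max\{1,t^2\}e^{-t}\le1$, and therefore
$$t^\varepsilon m^{\varepsilon/2}H_t^{1+\varepsilon}\le t^{\varepsilon/2}H_t^{1+\varepsilon/2}.$$
These three estimates prove (12).

**Part 2.** Let $a\in\mathcal B$ and put
$$I(s)=\int_0^\infty t^\varepsilon\,\tau(H_t-H_t^s)\,dt=\Gamma(s)\zeta_a(s)-Z_a(s).$$

*Step 1. We claim that*
$$R_a(s)-O(1)\le I(s)\le2R_a(s)+O(1). \tag{13}$$
Since $a\in\mathcal B$, we have $\Gamma(s)\zeta_a(s)=\zeta_a(s)+O(1)$. The left inequality now follows from (6) and $Z_a(s)\le\tau(A^s)$.

For the right inequality, put $B_t=\min\{1,A^2/t^2\}$. By the functional calculus of $A$,
$$2A^\varepsilon\le t^\varepsilon+t^\varepsilon B_t^\varepsilon+2(A^\varepsilon-t^\varepsilon)_+ . \tag{14}$$
Indeed, on the spectral subspace $A\le t$ this is the arithmetic–geometric mean inequality, and on $A>t$ it is an equality.

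Pair (14) with $H_t$ and integrate over $t$. The left side becomes $2\tau(A^s)$ by (11), and the first term on the right becomes $\Gamma(s)\zeta_a(s)$. For the second term, the Hölder and Young inequalities give
$$\tau(B_t^\varepsilon H_t)\le\tau(H_t^s)+\varepsilon\,\tau(B_t^s).$$
For the third term use $H_t\le1$. Direct integration gives
$$\int_0^\infty t^\varepsilon\tau(B_t^s)\,dt=\frac2s\,\tau(A^s),\qquad\int_0^\infty\tau\big((A^\varepsilon-t^\varepsilon)_+\big)\,dt=\frac\varepsilon s\,\tau(A^s).$$
Altogether,
$$2\tau(A^s)\le\Gamma(s)\zeta_a(s)+Z_a(s)+4\varepsilon\,\tau(A^s)=2\zeta_a(s)-I(s)+O(1).$$
By (6), this completes the proof of (13).

*Step 2. We compare $I$ with the entropy.* Let $r=1/\varepsilon$ and $\phi_r(h)=h\min\{1,-r^{-1}\log h\}$ for $0\le h\le1$. Then
$$\mathcal E_a(r)=\int_{e^{-r}}^1\tau(\phi_r(H_t))\,dt.$$
Since $\frac12\min\{1,y\}\le1-e^{-y}\le\min\{1,y\}$ for $y\ge0$,
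$$\tfrac12\phi_r(h)\le h-h^s\le\phi_r(h).$$
On $[e^{-r},1]$ we have $t^\varepsilon\ge e^{-1}$, and hence $I(s)\ge\mathcal E_a(r)/(2e)$.

For an upper bound, note that $\phi_r\le j\phi_{jr}$ for $j\ge1$, and that $t^\varepsilon\le e^{1-j}$ on $[e^{-jr},e^{-(j-1)r}]$. The range $t\ge1$ contributes at most $\int_0^\infty t\,\tau(H_t)\,dt=\zeta_a(2)$ to $I(s)$.

Combining these bounds with (13), we find a constant $C$ such that, for large $r$,
$$\frac{\mathcal E_a(r)}{4e}-C\le R_a(1+1/r)\le C+r\sum_{j\ge1}j^2e^{1-j}\,\frac{\mathcal E_a(jr)}{jr}. \tag{15}$$

The left inequality shows that $\mathcal E_a(r)/r$ is bounded for large $r$, so the series converges uniformly. The second and third equivalences of Part 2 follow at once from (15).

For the first equivalence, (6) and (F1) give
$$\operatorname{Res}_\omega\zeta_a-\tau_\omega(A)=\operatorname{Res}_\omega R_a .$$
Divide (15) by $r$, apply $\tilde\omega$, and use dilation invariance. This shows that $\operatorname{Res}_\omega R_a$ lies between two fixed positive multiples of $\tilde\omega\text{-}\lim\mathcal E_a(r)/r$. ∎

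## 6. Theorem D

We use the heat asymptotic of Sukochev and Zanin [SZ, Theorem 1.2.2], which does not assume locality. Under their Hypothesis 1.2.1, every Hochschild cycle $c$ satisfies
$$\operatorname{Tr}\big(\Omega(c)(1+D^2)^{1-d/2}e^{-uD^2}\big)=\frac d2\operatorname{Ch}(c)\,u^{-1}+O(u^{-1/2}),\qquad u\downarrow0. \tag{16}$$

Let $G=(1+D^2)^{-d/2}$. It differs from $(D+i)^{-d}$ by a unitary function of $D$. So (5) gives $yG\in\mathcal L_{1,\infty}$ and $y(D+i)^{-d-1}\in\mathcal L_1$ for all $y\in\mathcal A\cup\partial\mathcal A$.

For an elementary tensor $x_0\otimes\dots\otimes x_d$, put
$$a=\gamma x_0\,\partial x_1\cdots\partial x_{d-1},\qquad b=(\partial x_d)^*.$$
Then $\Omega(x_0\otimes\dots\otimes x_d)=ab^*$. The grading commutes with $G$, and we have $Gx_0=(x_0^*G)^*$ and $Gb=(\partial x_d\,G)^*$. Hence $Ga,Gb\in\mathcal L_{1,\infty}$.

Apply Theorem B(3) with $p=1$ and $q=2/d$. With $u=n^{-2/d}$ we have $\psi(nG)=e^{-u(1+D^2)}$, so
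$$\Lambda_n(ab^*G)=\Lambda_n(b^*Ga)=\operatorname{Tr}\big(ab^*Ge^{-u(1+D^2)}\big)+O(1).$$
Moving $a$ to the front of the trace is allowed because $b^*Ge^{-u(1+D^2)}\in\mathcal L_1$. Summing over the elementary tensors in $c$ and using (F4), we obtain
$$\Lambda_n(\Omega(c)G)=f(n^{-2/d})+O(1),\qquad f(u):=\operatorname{Tr}\big(\Omega(c)Ge^{-u(1+D^2)}\big).$$

Since $\Omega(c)(D+i)^{-d-1}\in\mathcal L_1$, we may differentiate under the trace. By (16),
$$-f'(u)=\frac d2\operatorname{Ch}(c)\,u^{-1}+O(u^{-1/2}).$$
Integrating gives $f(u)=\frac d2\operatorname{Ch}(c)\log(1/u)+O(1)$. Therefore
$$\Lambda_n(\Omega(c)G)=\operatorname{Ch}(c)\log n+O(1).$$
By (F4), every trace takes the same value on $\Omega(c)G$ as on $\operatorname{Ch}(c)\operatorname{diag}(1/n)$. ∎

## 7. Sharpness

**The constant in (3) is attained for every finite value of $\kappa$.** Fix $k\ge1$. On $\ell^2$ let $G=\operatorname{diag}(n^{-1/k})$ and $a=\operatorname{diag}(a_n)$, where $a_n=n^{-(k-1)/(2k)}$. Then $G^{\sigma/p}a\in\mathcal L_p$ exactly when $(2\sigma-p)/(2-p)>k$, so $\kappa(a)=k$. Also
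$$aGa=\operatorname{diag}(1/n),\qquad\zeta_a(1+\varepsilon)=\sum_nn^{-1-\varepsilon/k}\sim k/\varepsilon .$$
Thus the Dixmier trace is $1$ and the residue is $k$.

**The endpoints $p=2$ and $\theta=1$ fail.** Take $k>1$ in the same example, and put $x=a^2$. Then $G^{1/2}a\in\mathcal L_{2,\infty}$, $xG\in\mathcal L_{1,\infty}$, and $xG^s\in\mathcal L_1$ for all $s>1$. So Theorem B fails at $p=2$, and Corollaries 1 and 2(1) fail at $\theta=1$, even for commuting operators.

**The commutator condition in (1) cannot simply be deleted.** Keep $k>1$. Replace $G$ by $G\oplus\operatorname{diag}(2^{-n})$ on $\ell^2\oplus\ell^2$, and let $P$ be the projection onto the closed span of the vectors $(a_ne_n,\sqrt{1-a_n^2}\,e_n)$. The nonzero eigenvalues of $PG^sP$ are $a_n^2n^{-s/k}+O(2^{-n})$. Thus $P^{1-\delta}=P\in\mathcal B$ for every $0<\delta<1$, but the Dixmier trace is $1$ and the residue is $k$.

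**The bound $R_a(s)=O(1)$ is optimal.** For $G=\operatorname{diag}(1/n)$ and $a=\frac12$,
$$R_a(s)=(4^{-1}-4^{-s})\sum_nn^{-s}\longrightarrow\tfrac14\log4 .$$

**The new hypotheses are strictly weaker than (1).** On $\bigoplus_{n\ge2}\mathbb C^3$ let $G=\bigoplus_n\operatorname{diag}(1/n,2/n,1)$, which is not compact. Let $a$ project each summand onto $\mathbb C(1,1,0)$. Then $Ga\in\mathcal L_{1,\infty}$, so Theorems A and B and Corollary 1 apply. However, $[G,a^{1-\delta}]=[G,a]$ has the singular value $1/(2n)$ twice on the $n$-th summand, so it is not in $\mathcal M^0$.
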